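\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\rset{\mathbb R}
\def\PP{\mathbb P}
\def\PE{\mathbb E}
\def\Zset{\mathcal Z}
\def\e{\mathcal E}
\def\L{\mathcal L}
\def\cB{\mathsf B}
\def\rate{\mathsf r}
\def\rmd{\mathrm d}
\newcommand{\pscal}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Contraction of spike-and-slab quasi-posteriors]{A short proof of sparsity and contraction for quasi-posteriors with spike-and-slab priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Atchad\'e and Bhattacharyya showed that a general quasi-likelihood, combined with a Gaussian spike-and-slab prior, gives a quasi-posterior distribution that is sparse and contracts around the true parameter. We derive both statements from one elementary upper bound on the quasi-posterior density. The proof uses no tests, no packing numbers and no decomposition into shells or cones. It also gives stronger results: the contraction bound holds for each dataset in the relevant event, in every dimension allowed by the prior, and with a larger exponent, and the sparsity bound needs no restricted strong concavity.
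\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a sparse parameter $\theta\in\rset^p$ is to be estimated from data $z\in\Zset$ by means of a log-quasi-likelihood $\ell(\theta;z)$, which is real-valued, jointly measurable, and differentiable in $\theta$. In the spike-and-slab approach (\cite{MB88,GM97}) one draws a model $\delta\in\Delta\eqdef\{0,1\}^p$ from a prior $\omega$, and then draws the $\theta_i$ independently, from $\mathbf N(0,\rho_1^{-1})$ when $\delta_i=1$ and from $\mathbf N(0,\rho_0^{-1})$ when $\delta_i=0$. Atchad\'e and Bhattacharyya \cite{AB} evaluate $\ell$ at the componentwise product $\theta_\delta$ of $\theta$ and $\delta$. This leads to the quasi-posterior distribution
\begin{equation}\label{post:Pi}
\Pi(\delta,\rmd\theta\vert z)\propto e^{\ell(\theta_\delta;z)}\,\omega(\delta)
\Big(\frac{\rho_1}{2\pi}\Big)^{\frac{\|\delta\|_0}{2}}
\Big(\frac{\rho_0}{2\pi}\Big)^{\frac{p-\|\delta\|_0}{2}}
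e^{-\frac{\rho_1}{2}\|\theta_\delta\|_2^2-\frac{\rho_0}{2}\|\theta-\theta_\delta\|_2^2}\,\rmd\theta .
\end{equation}
Their main result is that $\Pi$ concentrates on small models and near the true value $\theta_\star$. It is stated in two parts, a sparsity bound (\cite[Theorem 2]{AB}) and a contraction bound (\cite[Theorem 3]{AB}). Their later results on model selection and on Gaussian and variational approximations build on these two, and are not revisited here.

The contraction proof in \cite{AB} follows \cite{A17} and the testing method of \cite{GGV00,KV06}. Local tests are obtained from a minimax lemma, combined over all sparse models and over packings of infinitely many shells, and then integrated against the prior one shell at a time. The sparsity proof adapts an argument of \cite{CSV15}, which treats a cone and its complement separately. We know of no other proof of these theorems in their full generality.

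For particular models, arguments without tests are well known. The closest to ours are those of Castillo, Schmidt-Hieber and van der Vaart \cite{CSV15}, for linear regression with Laplace slabs, and of Zhu and Atchad\'e \cite{ZA20}, who bound a version of (\ref{post:Pi}) for a fixed dataset when $\ell$ is a Rayleigh quotient and the model size is capped. Recent work on specific regression models, under different assumptions, includes \cite{LL26,LGL26}. We borrow the lower bound on the normalizing constant, and the splitting of the score in the sparsity proof, from \cite{CSV15,A17,AB}. Playing a sup-norm bound on the score against restricted curvature is the usual argument for sparse $M$-estimators (\cite{NRWY12}). Everything we use is proved below.

Our contribution is to show that these elementary tools suffice for the general theorems. We complete the square in the slab density around $\theta_\star$, once and for all. This bounds the law of $(\delta,\theta_\delta)$ by $Ke^{W}$ times a measure of total mass less than $2$, where $K$ is an explicit constant and $W$ is the log-quasi-likelihood ratio plus a linear term. On sparse vectors far from $\theta_\star$, the definition of the contraction rate makes $W$ uniformly very negative, so contraction follows by taking a supremum. Sparsity follows by taking an expectation in the same bound. No cone is needed, because a Gaussian slab has exponential moments of every order.

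Sections \ref{sec:sparsity} and \ref{sec:contraction} state the sparsity and contraction theorems, and check that they imply those of \cite{AB}. Remark \ref{rem:C1} corrects the admissible range of one numerical constant in \cite{AB}. The proofs are in the appendix.

\subsection{Notation}
We keep the notation of \cite{AB}. The number of nonzero entries of $\theta$ is $\|\theta\|_0$. We put $\rset^p_\delta\eqdef\{\theta_\delta:\theta\in\rset^p\}$ and $\Delta_{s}\eqdef\{\delta\in\Delta:\|\delta\|_0\le s\}$. The Lebesgue measure on the subspace $\rset^p_\delta$ is $\mu_\delta$, a unit point mass if $\delta=0$. A rate function is a continuous increasing map $\rate:[0,\infty)\to[0,\infty)$ with $\rate(0)=0$ and $\rate(x)/x\to0$ as $x\downarrow0$. Finally,
\[
\L_{\theta_\star}(\theta;z)\eqdef\ell(\theta;z)-\ell(\theta_\star;z)-\pscal{\nabla\ell(\theta_\star;z)}{\theta-\theta_\star}.
\]

\section{Assumptions and posterior sparsity}\label{sec:sparsity}

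The two standing assumptions come from \cite{AB}. The first ties $\theta_\star$ to the quasi-likelihood, and the second specifies the prior on models.

\begin{assumption}\label{H1}
The data $Z$ has law $\PP_\star$, with expectation $\PE_\star$. The vector $\theta_\star\neq0$ has support $\delta_\star\in\Delta$, of size $s_\star$. The constants $\bar\rho,\bar\kappa>0$ are finite, and $32\rho_1\|\theta_\star\|_\infty\le\bar\rho$. We denote by $\e_0$ the set of $z\in\Zset$ for which (\ref{post:Pi}) can be normalized,
\[
\|\nabla\ell(\theta_\star;z)\|_\infty\le\frac{\bar\rho}{2},\quad\text{and}\quad
\L_{\theta_\star}(v;z)\ge-\frac{\bar\kappa}{2}\|v-\theta_\star\|_2^2\ \text{ for all } v\in\rset^p_{\delta_\star}.
\]
\end{assumption}

\begin{assumption}\label{H2}
For some $u>0$ we have $\omega(\delta)\propto p^{-(1+u)\|\delta\|_0}$ on $\Delta$, and $p^{u/2}\ge2e^{2\rho_1}$.
\end{assumption}

\begin{remark}
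The prior in H\ref{H2} is the product of Bernoulli distributions with odds $p^{-(1+u)}$. The further conditions $p\ge9$ and $\PP_\star(Z\in\e_0)>0$ of \cite{AB} are not needed. One could let $\delta_\star$ be larger than the support of $\theta_\star$, but this would only shrink $\e_0$, so that case is covered as well.
\end{remark}

\begin{theorem}\label{thm:sparse}
Assume H\ref{H1}-H\ref{H2}. Let $\e\subseteq\e_0$ be a measurable set such that
\begin{equation}\label{cond:mgf}
\PE_\star\Big[\mathbf 1_\e(Z)\,e^{\L_{\theta_\star}(v;Z)+\left(1-\frac{\rho_1}{\bar\rho}\right)\pscal{\nabla\ell(\theta_\star;Z)}{v-\theta_\star}}\Big]\le1,\qquad v\in\rset^p,
\end{equation}
and let $c_0$ satisfy
\begin{equation}\label{cond:c0}
s_\star\Big(\frac12+2\rho_1\Big)+\frac{s_\star}{2}\log\Big(1+\frac{\bar\kappa}{\rho_1}\Big)+2\rho_1\|\theta_\star\|_2^2\le c_0s_\star\log(p).
\end{equation}
Then for every $j\ge1$,
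\[
\PE_\star\Big[\mathbf 1_\e(Z)\,\Pi\Big(\|\delta\|_0\ge s_\star\Big(1+\frac{2(1+c_0)}{u}\Big)+j\;\Big\vert\, Z\Big)\Big]\le\frac{2}{p^{uj/2}}.
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:sparse}.
\end{proof}

Theorem 2 of \cite{AB} has the same conclusion under two stronger hypotheses. First, on a cone with vertex $\theta_\star$, the right-hand side of (\ref{cond:mgf}) is lowered to $\exp\{-\frac12\rate_0(\|(v-\theta_\star)_{\delta_\star}\|_2)\}$, for some rate function $\rate_0$. Second, the left-hand side of (\ref{cond:c0}) carries the extra term $\mathsf a_0/2$, where $\mathsf a_0=\sup_{x>0}[4\rho_1s_\star^{1/2}x-\rate_0(x)]\ge0$. That theorem is therefore a special case of Theorem \ref{thm:sparse}.

To see what is gained, take $Z\sim\mathbf N(X\theta_\star,\sigma^2I_n)$ with $X$ fixed, and $\ell(\theta;z)=-\|z-X\theta\|_2^2/(2\sigma^2)$. Without the indicator, the expectation in (\ref{cond:mgf}) equals
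\[
\exp\Big\{-\frac{1-(1-\rho_1/\bar\rho)^2}{2\sigma^2}\|X(v-\theta_\star)\|_2^2\Big\}.
\]
So if $\rho_1\le2\bar\rho$, condition (\ref{cond:mgf}) holds for every design matrix, with no lower bound on restricted eigenvalues.

\section{Contraction rate}\label{sec:contraction}

Fix an integer $\bar s\ge s_\star$ and a rate function $\rate$. Following \cite{AB}, consider the datasets for which $\ell$ is curved along all models of size at most $\bar s$,
\[
\e_1(\bar s)\eqdef\Big\{z\in\e_0:\ \L_{\theta_\star}(v;z)\le-\tfrac12\rate(\|v-\theta_\star\|_2)\ \text{ for all }\delta\in\Delta_{\bar s},\ v\in\rset^p_\delta\Big\},
\]
and define the contraction rate
\begin{equation}\label{eq:rate}
\epsilon\eqdef\inf\big\{y>0:\ \rate(x)\ge2\bar\rho(s_\star+\bar s)^{1/2}x\ \text{ for all }x\ge y\big\}.
\end{equation}
For constants $C\ge1$ and $C_1>0$, the target set is
\[
\cB\eqdef\Big\{(\delta,\theta)\in\Delta_{\bar s}\times\rset^p:\ \|\theta_\delta-\theta_\star\|_2\le C\epsilon,\ \ \|\theta-\theta_\delta\|_2^2\le(1+C_1)\rho_0^{-1}p\Big\}.
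\]
If $\epsilon=\infty$, the first constraint is void and we read $e^{-\infty}$ as $0$. We also set
\begin{equation}\label{def:K}
K\eqdef p^{(1+u)s_\star}\Big(1+\frac{\bar\kappa}{\rho_1}\Big)^{s_\star/2},\qquad
\gamma\eqdef\frac{C_1-\log(1+C_1)}{2}.
\end{equation}

\begin{theorem}\label{thm:contr}
Assume H\ref{H1}-H\ref{H2}, and let $z\in\e_1(\bar s)$. For every real $t\ge\epsilon$,
\begin{equation}\label{eq:tail}
\Pi\big(\|\delta\|_0\le\bar s,\ \|\theta_\delta-\theta_\star\|_2>t\,\big\vert\,z\big)\le2Ke^{-\frac{15}{64}\rate(t)}.
\end{equation}
If moreover
\begin{equation}\label{cond:T}
T\eqdef C\bar\rho(s_\star+\bar s)^{1/2}\epsilon\ \ge\ 32(1+u)s_\star\log\Big(p+\frac{p\bar\kappa}{\rho_1}\Big),
\end{equation}
then
\begin{equation}\label{eq:main}
\Pi(\cB^c\vert z)\le\Pi(\|\delta\|_0>\bar s\,\vert\,z)+2e^{-\frac{7}{16}T}+e^{-\gamma p}.
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:contr}.
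\end{proof}

Theorem 3 of \cite{AB} is stated for some absolute constants $C,C_1\ge3$. It assumes (\ref{cond:T}) and also $T\ge32\bar s\log(p)$, and asserts that for measurable $\e\subseteq\e_1(\bar s)$ and all large $p$,
\begin{equation}\label{eq:AB}
\PE_\star\big[\mathbf 1_\e(Z)\Pi(\cB^c\vert Z)\big]\le\PE_\star\big[\mathbf 1_\e(Z)\Pi(\|\delta\|_0>\bar s\,\vert\,Z)\big]+8e^{-T/32}+2e^{-p}.
\end{equation}
Integrating (\ref{eq:main}) over $\e$ gives (\ref{eq:AB}) for every $C\ge1$ and every $C_1$ with $\gamma\ge1$, for instance $C_1=4$. Neither the second condition on $T$ nor the restriction to large $p$ is used.

\begin{remark}\label{rem:C1}
The condition $\gamma\ge1$ means $C_1\ge3.505\ldots$. The proof in \cite{AB} claims the term $2e^{-p}$ for all $C_1\ge3$, but (\ref{eq:AB}) is false in general when $\gamma<1$. Theorem \ref{thm:contr} thus covers every $C_1$ for which (\ref{eq:AB}) is valid.

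For a counterexample, take $\theta_\star=(1,0,\ldots,0)'$, $\ell(\theta;z)=-\frac12\|\theta-\theta_\star\|_2^2$, $\rho_1=\bar\kappa=1$, $\bar\rho=\bar s=p$, $\rate(x)=x^2$ and $\e=\Zset$. Then $T=2Cp^2(p+1)$, all the hypotheses of \cite{AB} hold for large $p$, and the right-hand side of (\ref{eq:AB}) is $(2+o(1))e^{-p}$. For $i\ge2$ the posterior odds of $\delta_i=1$ are $p^{-(1+u)}/\sqrt2$, so $\Pi(\|\delta\|_0\le1\vert z)\ge1-p^{-u}\ge3/4$. Given $\delta$, the variable $\rho_0\|\theta-\theta_\delta\|_2^2$ is chi-square with $p-\|\delta\|_0$ degrees of freedom. Stirling's formula in the chi-square density then gives
\[
\Pi(\cB^c\vert z)\ge\tfrac34\,\PP\big(\chi^2_{p-1}>(1+C_1)p\big)\ge e^{-\gamma p+o(p)},
\]
which contradicts (\ref{eq:AB}) if $\gamma<1$.
\end{remark}

\begin{remark}
The law of $Z$ plays no part in Theorem \ref{thm:contr}, so $\theta_\star$ may be chosen after seeing the data. In sparse principal component analysis $\theta_\star$ is identified only up to sign, and \cite{AB} handle this by building their tests for a finite set of centers. Here one simply applies the theorem with the appropriate sign. The proof also applies unchanged when the prior $\omega$ is conditioned on $\Delta_{\bar s}$.
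\end{remark}

\appendix

\section{Proofs}

\subsection{A preliminary lemma}
Throughout we write $g=\nabla\ell(\theta_\star;z)$ and $h=v-\theta_\star$, and we set
\[
W(v;z)\eqdef\L_{\theta_\star}(v;z)+\pscal{g-\rho_1\theta_\star}{h},\qquad
\nu_\delta(\rmd v)\eqdef\Big(\frac{\rho_1}{2\pi}\Big)^{\frac{\|\delta\|_0}{2}}e^{-\frac{\rho_1}{2}\|h\|_2^2}\mu_\delta(\rmd v).
\]
For $v\in\rset^p_\delta$ we have $\|h\|_2\ge\|v-(\theta_\star)_\delta\|_2$. A Gaussian integral therefore gives, for every $a>-\rho_1$,
\begin{equation}\label{eq:gauss}
\int e^{-\frac a2\|h\|_2^2}\,\nu_\delta(\rmd v)\le\Big(1+\frac{a}{\rho_1}\Big)^{-\frac{\|\delta\|_0}{2}},\quad\text{with equality if }\delta=\delta_\star.
\end{equation}

\begin{lemma}\label{lem:dom}
Assume H\ref{H1}-H\ref{H2}. For $z\in\e_0$, the law of $(\delta,\theta_\delta)$ under $\Pi(\cdot\vert z)$ satisfies
\[
\Pi(\delta,\ \theta_\delta\in\rmd v\,\vert\,z)\le K\,p^{-(1+u)\|\delta\|_0}\,e^{W(v;z)}\,\nu_\delta(\rmd v).
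\]
\end{lemma}

\begin{proof}
Integrate the unselected coordinates out of (\ref{post:Pi}), and note that
\[
\ell(v;z)-\frac{\rho_1}{2}\|v\|_2^2=W(v;z)-\frac{\rho_1}{2}\|h\|_2^2+\Big[\ell(\theta_\star;z)-\frac{\rho_1}{2}\|\theta_\star\|_2^2\Big].
\]
The bracket does not depend on $(\delta,v)$. Hence the law in question is $D^{-1}p^{-(1+u)\|\delta\|_0}e^{W(v;z)}\nu_\delta(\rmd v)$ for some normalizing constant $D$. Keeping only the model $\delta_\star$, and using the lower bound in H\ref{H1} together with $e^x\ge1+x$, we get
\[
D\ge p^{-(1+u)s_\star}\int\big(1+\pscal{g-\rho_1\theta_\star}{h}\big)e^{-\frac{\bar\kappa}{2}\|h\|_2^2}\,\nu_{\delta_\star}(\rmd v)=\frac1K.
\]
In the last step the linear term integrates to zero, since $\nu_{\delta_\star}$ is symmetric about $\theta_\star$, and the remaining term is (\ref{eq:gauss}) with $a=\bar\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}\label{sec:proof:sparse}
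Let $z\in\e$, $\|\delta\|_0=m$ and $v\in\rset^p_\delta$. Then $W(v;z)$ is the exponent in (\ref{cond:mgf}) plus $\rho_1\pscal{g/\bar\rho-\theta_\star}{h}$. At most $m+s_\star$ coordinates of $h$ are nonzero, and for each of them $|g_i|\le\bar\rho/2$ gives
\[
\Big(\frac{g_i}{\bar\rho}-\theta_{\star i}\Big)h_i\le\Big(\frac{g_i}{\bar\rho}-\theta_{\star i}\Big)^2+\frac{h_i^2}{4}\le\frac12+2\theta_{\star i}^2+\frac{h_i^2}{4}.
\]
By (\ref{cond:mgf}), it follows that
\[
\PE_\star\big[\mathbf 1_\e(Z)e^{W(v;Z)}\big]\le e^{\frac{\rho_1}{2}(m+s_\star)+2\rho_1\|\theta_\star\|_2^2+\frac{\rho_1}{4}\|h\|_2^2}.
\]
Now apply Lemma \ref{lem:dom}, Tonelli's theorem, and (\ref{eq:gauss}) with $a=-\rho_1/2$. There are at most $p^m$ models of size $m$, so with $b\eqdef\sqrt2\,e^{\rho_1/2}p^{-u}$,
\[
\PE_\star\big[\mathbf 1_\e(Z)\Pi(\|\delta\|_0=m\,\vert\,Z)\big]\le Ke^{\frac{\rho_1}{2}s_\star+2\rho_1\|\theta_\star\|_2^2}\,b^m\le p^{(1+c_0)s_\star}\,b^{m-s_\star}.
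\]
The second inequality follows from (\ref{def:K}) and (\ref{cond:c0}), as $\log\sqrt2<1/2$. By H\ref{H2}, $b\le p^{-u/2}\le1/2$. The sum of the last bound over the integers $m\ge s_\star+2(1+c_0)s_\star/u+j$ is thus at most twice its first term, and that term is at most $p^{-uj/2}$. \qed

\subsection{Proof of Theorem \ref{thm:contr}}\label{sec:proof:contr}
Let $\delta\in\Delta_{\bar s}$ and $v\in\rset^p_\delta$, with $\|h\|_2>t\ge\epsilon$. The vector $h$ has at most $s_\star+\bar s$ nonzero coordinates, and $\|g-\rho_1\theta_\star\|_\infty\le\frac{17}{32}\bar\rho$ by H\ref{H1}. Using $z\in\e_1(\bar s)$ and then (\ref{eq:rate}),
\[
W(v;z)\le-\frac12\rate(\|h\|_2)+\frac{17}{32}\bar\rho(s_\star+\bar s)^{1/2}\|h\|_2\le-\frac{15}{64}\rate(\|h\|_2)\le-\frac{15}{64}\rate(t).
\]
Insert this in Lemma \ref{lem:dom}. Each $\nu_\delta$ has mass at most $1$, by (\ref{eq:gauss}) with $a=0$, and
\[
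\sum_{\delta\in\Delta}p^{-(1+u)\|\delta\|_0}=\big(1+p^{-(1+u)}\big)^p\le e^{p^{-u}}\le e^{1/4}<2.
\]
This proves (\ref{eq:tail}).

For (\ref{eq:main}) we bound the probability that each constraint defining $\cB$ fails. The constraint $\delta\in\Delta_{\bar s}$ gives the first term. If $\epsilon<\infty$, then $\rate(C\epsilon)\ge2T$ by (\ref{eq:rate}) and continuity, and $K\le e^{T/32}$ by (\ref{cond:T}). So (\ref{eq:tail}) with $t=C\epsilon$ gives the second term, $2e^{T/32-15T/32}$. Finally, (\ref{post:Pi}) shows that given $\delta$, the variable $\rho_0\|\theta-\theta_\delta\|_2^2$ is chi-square with at most $p$ degrees of freedom. By Markov's inequality, it exceeds $(1+C_1)p$ with probability at most $(1-2\lambda)^{-p/2}e^{-\lambda(1+C_1)p}$, for any $\lambda\in(0,1/2)$. The choice $2\lambda=C_1/(1+C_1)$ gives the third term, $e^{-\gamma p}$. \qed

\end{document}
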